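\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\seq}[1]{\left\langle #1\right\rangle}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\Tur}{\textup{T}}
\newcommand{\conc}{{}^{\frown}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{SJT-hard sets without a tree of strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Downey and Greenberg's theorem that the SJT-hard c.e.\ sets have a common noncomputable c.e.\ lower bound. The construction makes no guesses about the oracles, and the proof only requires traces of size $o(\log n)$.
\end{abstract}

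\maketitle

\section{Introduction}

Strong jump-traceability was introduced by Figueira, Nies and Stephan \cite{FNS} during the search for a combinatorial description of $K$-triviality. It has since acquired a substantial theory, surveyed in \cite{GT}. This paper concerns an application of that theory to the c.e.\ degrees.

Jockusch and Shore \cite{JS} showed that every pseudo-jump operator $J(A)=A\oplus W_e^A$ can be inverted: some noncomputable c.e.\ set $A$ satisfies $J(A)\equiv_\Tur\emptyset'$. Coles, Downey, Jockusch and LaForte \cite{CDJL} asked whether $A$ can be kept out of a given upper cone, provided that $J$ raises the degree of every set. Downey and Greenberg \cite{DG} found that in general it cannot. Their solution rests on the following notions, the second of which comes from Nies's SJT-reducibility \cite{Nies}.

\begin{definition}
An \emph{$A$-c.e.\ trace} for a partial function $\psi\colon\w\to\w$ is a uniformly $A$-c.e.\ sequence $\seq{T(n)}_{n<\w}$ of finite sets such that $\psi(n)\in T(n)$ whenever $\psi(n)$ is defined.
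\end{definition}

\begin{definition}
An \emph{order function} is a computable, nondecreasing, unbounded function with positive values. A set $A$ is \emph{SJT-hard} if for each order function $h$, each partial $\Sigma^0_2$ function has an $A$-c.e.\ trace $T$ with $|T(n)|\le h(n)$ for all $n$.
\end{definition}

Here a partial function is $\Sigma^0_2$ if its graph is, that is, if it is partial computable in~$\emptyset'$.

\begin{theorem}[Downey and Greenberg \cite{DG}]\label{thm:DG}
Some noncomputable c.e.\ set is Turing below all SJT-hard c.e.\ sets.
\end{theorem}

To answer the question they took $J$ to be the relativised construction of a noncomputable, strongly jump-traceable c.e.\ set. The inversions of this operator are ultrahigh in the sense of Ng \cite{Ng}. They are therefore SJT-hard, and so they all lie in one nontrivial cone.

The only earlier proof of Theorem \ref{thm:DG} that we know is the one in \cite{DG}. It is a $\Pi^0_2$ argument on a tree of strategies, whose nodes guess which traces are correct. A follower carries a level, a set of boxes and a use for each of several oracles, and collects permissions from these oracles in turn.

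We give a proof in which there is no tree, no uses are assigned, and the only parameter of a follower that changes is a single integer. The function to be traced is defined in one line, after the construction is over. The argument gives a little more than Theorem \ref{thm:DG}.

\begin{theorem}\label{thm:main}
There is a noncomputable c.e.\ set $E$ with the following property. If $A$ is c.e., and each partial $\Sigma^0_2$ function has an $A$-c.e.\ trace $T$ with $|T(n)|=o(\log n)$, then $E\le_\Tur A$.
\end{theorem}

Theorem \ref{thm:DG} follows by considering the order function $1+\lfloor\sqrt{\log_2(n+1)}\rfloor$. For comparison, the preprint version of \cite{DG} reports that its argument works for an order function growing like $\log\log n$. That paper also discusses whether two LR-hard c.e.\ sets can form a minimal pair. We do not settle this question; note that by a result of Turetsky \cite{Tur}, a $K$-trivial set can fail to be jump-traceable at every order in $o(\log n)$.

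Several ingredients of our proof are taken from \cite{DG}: followers which descend through levels and cancel weaker followers, sets of boxes which are nested or disjoint according to the positions of their followers, and reductions which ignore finitely many followers stuck at low levels. The counting argument is an instance of the box promotion of Cholak, Downey and Greenberg \cite{CDG}. Hypercubes of boxes appear in \cite{DGT,GNT}, merging many traces into one is a familiar device (compare the universal traces of \cite{GN}), and the movement of the followers is that of Lerman's pinball machines \cite{Lerman}. The simplification comes from two changes. We never wait for a number to enter a trace, and this lets us pool the approximations to the traces of all c.e.\ oracles, correct or not. We also assign boxes by an explicit formula, which replaces the allocation procedure of \cite{DG} and its bookkeeping. The proof uses no result from the papers cited.

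\section{Proof of Theorem \ref{thm:main}}

\subsection{Discussion}

A follower for the $e$th noncomputability requirement starts at level $e$. Once realised, it tries to descend one level at a time, and it enters $E$ when it leaves level $1$. To compute $E$, an oracle $A$ has to recognise the followers which are stuck for ever at some level.

The halting problem can tell that a follower $x$ is stuck at level $k+1$. We can therefore make $x$ the value of a partial $\Sigma^0_2$ function on a set of inputs $M_k(x)$, and $A$ will have to trace $x$ on all of these inputs. In return, we promise that $x$ will not leave level $k$ at any stage at which it appears to be traced on all of them. As soon as $A$ sees $x$ traced by correct computations, it knows that even if $x$ escapes from level $k+1$, it will get no further than level $k$.

The promise may cause followers to be stuck at level $k$, and we must limit their number. So we make two demands. For followers stuck at level $k+1$, the sets $M_k(x)$ should be disjoint, so that the function is well defined. For followers stuck at level $k$, they should be nested, so that all of these followers compete for room in the trace of a single input. Both demands are met by letting the inputs be binary strings which record how the followers at the two levels are interleaved.

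\subsection{Construction}

We identify binary strings with numbers by the length-lexicographic ordering, so the string corresponding to $n$ has length $\lfloor\log_2(n+1)\rfloor$. For $k\ge1$, a \emph{$k$-box} is a binary string of length $2k+1$.

\subsubsection*{Pooling the traces}

Let $\seq{A^i,\Gamma^i}_{i\ge1}$ effectively list all pairs consisting of a c.e.\ set and an oracle machine which enumerates pairs $(z,x)$. For a $k$-box $z$ and a stage $s$, run $\Gamma^i$ for $s$ steps with oracle $A^i_s$. Let $T^i_s(z)$ consist of the first $\lfloor k/2^i\rfloor$ distinct numbers $x$ for which $(z,x)$ is enumerated, or of all such numbers if there are fewer. Let
\[
U_s(z)=\bigcup_{i\ge1}T^i_s(z).
\]
Only those $i$ with $2^i\le k$ contribute. So the finite set $U_s(z)$ can be computed from $s$ and $z$, and
\begin{equation}\label{eq:size}
|U_s(z)|<k\quad\text{for every $k$-box $z$ and every stage $s$.}
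\end{equation}

\subsubsection*{Followers}

Let $\seq{\vphi^e}_{e\ge1}$ list the partial computable functions. The requirement $P^e$ states that $E\ne\vphi^e$. A follower $x$ for $P^e$ is \emph{realised} at stage $s$ if $\vphi^e_s(x){\downarrow}=0$. A follower is \emph{alive} from its appointment until it is cancelled or enumerated into $E$. While alive it has a \emph{level}, which is a positive integer. The requirement $P^e$ \emph{needs a follower} if none of its followers has been enumerated into $E$, and it has no living unrealised follower.

\subsubsection*{Assigning the boxes}

Let $x$ be a follower and let $k\ge1$. At the moment when $x$ is appointed, list in increasing order the other living followers of level $k$ or $k+1$. Replace each one of level $k$ by $0$ and each one of level $k+1$ by $1$, and call the resulting string $\s_k(x)$. Let
\[
M_k(x)=\left\{z : z\text{ is a $k$-box and }z\supseteq\s_k(x)\conc0\right\}.
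\]
This set is never redefined. It is empty if $\s_k(x)$ is too long. A living follower $x$ of level $k$ is \emph{blocked} at stage $s$ if $M_k(x)\ne\emptyset$ and $x\in U_s(z)$ for all $z\in M_k(x)$.

\subsubsection*{Construction}

Each stage $s\ge0$ consists of two steps.
\begin{enumerate}
\item[\textbf{1.}] If some living follower is realised and not blocked, then the least such follower $x$ \emph{moves}. If its level is $1$ then it is enumerated into $E$; otherwise its level decreases by one. All living followers greater than $x$ are cancelled.
\item[\textbf{2.}] Let $e$ be least such that $P^e$ needs a follower. Appoint the number $s$ as a follower for $P^e$, with level $e$.
\end{enumerate}
In step 2 there is such an $e$, as only finitely many followers have been appointed. The construction is effective, so $E$ is c.e.

\subsection{Justification}

We show that few followers get stuck at each level, and that there are enough boxes for them.

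Let $S_k$ be the set of followers which are alive and have level $k$ at all but finitely many stages. These sets are uniformly $\Sigma^0_2$. Every number is appointed as a follower, and moves only finitely often. So every number is eventually cancelled, or enters $E$, or belongs to some $S_k$.

\begin{lemma}\label{lem:boxes}
Let $k\ge 1$ and $y\in S_k\cup S_{k+1}$.
\begin{enumerate}
\item[(a)] The length of $\s_k(y)$ is the number of elements of $S_k\cup S_{k+1}$ below $y$.
\item[(b)] If $x<y$ and $x\in S_k$, then $M_k(y)\subseteq M_k(x)$.
\item[(c)] If $x<y$ and $x\in S_{k+1}$, then $M_k(y)\cap M_k(x)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y$ is never cancelled, no follower below $y$ moves after stage $y$. Consequently no follower below $y$ is cancelled after stage $y$ either. So the followers listed in the definition of $\s_k(y)$ are exactly the elements of $S_k\cup S_{k+1}$ below $y$, each at its final level. This gives (a).

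The same description applies to $\s_k(x)$ for any $x<y$ in $S_k\cup S_{k+1}$. Hence $\s_k(y)$ extends $\s_k(x)\conc0$ if $x\in S_k$, and extends $\s_k(x)\conc1$ if $x\in S_{k+1}$. This gives (b) and~(c).
\end{proof}

\begin{lemma}\label{lem:count}
For all $k\ge1$ we have $|S_k|\le k$, and $M_k(x)\ne\emptyset$ for every $x\in S_{k+1}$.
\end{lemma}

\begin{proof}
An element of $S_k$ which is never realised never moves, so it is a follower for $P^k$. After its appointment $P^k$ never needs another follower. So there is at most one such element.

Suppose that $x_1<\dots<x_m$ are elements of $S_k$ which are eventually realised. Take a stage $s$ at the start of which they are all realised and have level $k$. Each $x_j$ is blocked at stage $s$, as otherwise it would move or be cancelled at that stage. In particular there is some $z\in M_k(x_m)$. By Lemma \ref{lem:boxes}(b), $z\in M_k(x_j)$ for all $j$. Hence $x_1,\dots,x_m\in U_s(z)$, and $m<k$ by \eqref{eq:size}. Thus $|S_k|\le k$, for every $k$.

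Now let $x\in S_{k+1}$. By Lemma \ref{lem:boxes}(a), the length of $\s_k(x)\conc0$ is at most $|S_k|+|S_{k+1}|\le2k+1$, so some $k$-box extends this string.
\end{proof}

\subsection{Verification}

\subsubsection*{Diagonalisation}

We first check that the requirements are met.

\begin{lemma}\label{lem:noncomputable}
$E\ne\vphi^e$ for all $e\ge1$.
\end{lemma}

\begin{proof}
We claim that each requirement needs a follower at step 2 of only finitely many stages. Otherwise let $P^e$ be the first for which this fails; then no follower for $P^e$ ever enters $E$. Let $s$ be any stage at step 2 of which $P^e$ needs a follower, so large that no $P^d$ with $d<e$ needs one at step 2 of any stage $t\ge s$.

Let $t\ge s$ be least such that no follower below $s$ moves after stage $t$. Either $t=s$, or a follower below $s$ moves at stage $t$ and cancels all greater followers. In both cases, all followers alive after step 1 of stage $t$ are below $s$. They were alive at step 2 of stage $s$, so those which belong to $P^e$ are realised. Hence $t$ is appointed as a follower for $P^e$. No smaller follower moves again, so $t$ is never cancelled, and therefore $t\in S_1\cup\dots\cup S_e$. As $s$ can be arbitrarily large, this contradicts Lemma~\ref{lem:count}. The claim follows.

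So each $P^e$ has finitely many followers, and eventually does not need another. It follows that one of its followers $x$ either enters $E$ or is never realised. In the first case $E(x)=1$ and $\vphi^e(x)=0$. In the second case $E(x)=0$, while $\vphi^e(x)$ is undefined or nonzero.
\end{proof}

\subsubsection*{Reductions}

Define a partial function $\psi$ by
\[
\psi(z)=x\iff\text{for some $k\ge1$, }\ x\in S_{k+1}\text{ and }z\in M_k(x).
\]
The length of $z$ determines $k$, so by Lemma \ref{lem:boxes}(c) there is at most one such $x$. The graph of $\psi$ is $\Sigma^0_2$, since the sets $S_{k+1}$ are uniformly $\Sigma^0_2$ and $M_k(x)$ can be computed from $k$ and $x$. The next lemma therefore completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:reduction}
If $A$ is c.e.\ and $\psi$ has an $A$-c.e.\ trace $T$ with $|T(z)|=o(|z|)$, then $E\le_\Tur A$.
\end{lemma}

\begin{proof}
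Fix $i$ such that $A^i=A$ and $\Gamma^i$ with oracle $A$ enumerates $\{(z,x):x\in T(z)\}$. Fix $k_0\ge1$ such that $|T(z)|\le k/2^i$ whenever $k\ge k_0$ and $z$ is a $k$-box.

Say that $x$ is \emph{secured} in a box $z$ at stage $s$ if $x\in T^i_s(z)$, and in the run of $\Gamma^i$ with oracle $A^i_s$, all oracle answers received before $(z,x)$ is first enumerated are correct for $A$. This relation is computable in $A$. If it holds and $t\ge s$, then $A^i_t$ gives the same answers, because $A^i_s\subseteq A^i_t\subseteq A$; hence $x\in T^i_t(z)\subseteq U_t(z)$. Also, if $z$ is a $k$-box with $k\ge k_0$, then $|T(z)|\le\lfloor k/2^i\rfloor$, so each element of $T(z)$ is secured in $z$ at all sufficiently late stages.

Let $C$ be the set of $x$ for which there are $k\ge1$ and $s$ such that:
\begin{itemize}
\item $x$ is alive and has level $k+1$ at the end of stage $s$; and
\item $M_k(x)\ne\emptyset$, and $x$ is secured at stage $s$ in every $z\in M_k(x)$.
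\end{itemize}
The set $C$ is c.e.\ in $A$. It is disjoint from $E$: to enter $E$, such a follower $x$ would have to move from level $k$ at some stage $t>s$, and at that stage it would be blocked.

Next let $x\in S_{k+1}$, where $k\ge k_0$. By Lemma \ref{lem:count}, $M_k(x)\ne\emptyset$. For each of the finitely many $z\in M_k(x)$ we have $x=\psi(z)\in T(z)$. So $k$ and any sufficiently late stage witness that $x\in C$.

It follows that
\[
\w\setminus E=C\cup\{x : x\text{ is eventually cancelled}\}\cup\bigcup_{k\le k_0}S_k.
\]
The second set is c.e., and the third is finite by Lemma \ref{lem:count}. Thus both $E$ and its complement are c.e.\ in $A$, and so $E\le_\Tur A$.
\end{proof}

\end{document}
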